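# Quasi-stationarity of degenerate diffusions in arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a smooth, possibly degenerate, diffusion killed when it leaves a bounded open set. Under a mild boundary condition, which is automatic for hypoelliptic equations, we characterize the existence of a quasi-stationary distribution. For irreducible equations satisfying the weak Hörmander condition we prove uniqueness, and we show that the conditioned process converges exponentially in total variation, converges only weakly, or rotates, according to an explicit geometric criterion. For an arbitrary irreducible equation, with no bracket or boundary assumption, we show that exponential convergence is equivalent to an estimate on the Malliavin matrix. The convergence is uniform in the initial law when the boundary is Lipschitz and transverse to the noise.

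## 1 Introduction

### 1.1 Context and objectives

Let $(X_t)$ be a diffusion in $\mathbb R^n$ and let $\tau$ be its exit time from a nonempty bounded open set $\mathcal D$. We consider three questions.

**(a)** Is there a *quasi-stationary distribution* (QSD), that is, a probability $\mu$ on $\mathcal D$ with $\mathbb P_\mu(X_t\in\cdot\mid\tau>t)=\mu$ for all $t$?

**(b)** Is it unique?

**(c)** Do the laws $\mathbb P_\rho(X_t\in\cdot\mid\tau>t)$ converge to it, and how fast?

For elliptic diffusions, these questions are answered in [4] without boundary regularity. Strong Feller processes, in particular kinetic Langevin dynamics, are treated in [7, 12]. Villemonais [19] replaces the strong Feller property by domination or uniform integrability of the transition kernel. Abstract necessary and sufficient conditions of Harris type are given in [2].

Our starting point is the work of Benaïm, Champagnat, Oçafrain and Villemonais [1], which covers diffusions that are not strong Feller. It gives sufficient conditions for (a) when all boundary points are regular. It gives sufficient conditions for (b) and (c) under Hörmander conditions and a non-characteristic exterior sphere condition. Tough [18] obtains uniform convergence, and two-sided bounds on densities, when the boundary is $C^\infty$ and non-characteristic and the parabolic Hörmander condition holds throughout the domain.

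We remove the boundary hypotheses from the hypoelliptic theorem of [1], and we replace the sufficient conditions for (a) and (c) by necessary and sufficient ones. Section 1.2 states the results. Section 2 contains general criteria, whose spectral part is close to [19, 20]. Section 3 applies them to diffusions. Section 4 discusses an example in which hypoellipticity fails on a segment.

Several ideas in Section 3 are borrowed. The codimension one alternative for bracket conditions goes back to Sussmann and Jurdjevic [17] and, for conservative diffusions, to Ichihara and Kunita [10]. Lemma 3.4 adapts the method of Sussmann's orbit theorem [16]. Malliavin calculus is used in [8] to obtain ergodicity of conservative diffusions that are hypoelliptic only on part of the space. The proof of Theorem 1.5 uses the box argument of Bass and Burdzy [3].

### 1.2 Description of the results for SDEs

Let $S^0,\dots,S^m$ be smooth vector fields on $\mathbb R^n$, and consider
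$$dX_t=S^0(X_t)\,dt+\sum_{j=1}^mS^j(X_t)\circ dB^j_t,\qquad L=S^0+\tfrac12\sum_{j=1}^m(S^j)^2. \tag{1}$$
Only a neighborhood of $\overline{\mathcal D}$ matters, so we take the fields compactly supported. Put $P_tf(x)=\mathbb E_x(f(X_t)\mathbf 1_{\tau>t})$. A QSD satisfies $\mu P_t=e^{-\lambda t}\mu$ for some *rate* $\lambda\ge0$. We allow $\lambda=0$, so killing need not be certain. For an open set $O$ with exit time $\tau^{out}_O$, let
$$\lambda(O)=-\lim_{t\to\infty}\frac1t\log\sup_{x\in O}\mathbb P_x(\tau^{out}_O>t)\in[0,\infty],\qquad \lambda_0=\lambda(\mathcal D).$$

A *controlled path* is a solution of $\dot y=S^0(y)+\sum_ju^j(t)S^j(y)$ with $u$ piecewise constant. An open set is *accessible* from $x$ if some controlled path from $x$ reaches it without leaving $\mathcal D$. We say that (1) is *irreducible* if every nonempty open subset of $\mathcal D$ is accessible from every point of $\mathcal D$.

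As in [1], the *weak Hörmander condition* holds at $x$ if $S^0,\dots,S^m$ and their iterated brackets span $\mathbb R^n$ at $x$. The *Hörmander condition* holds at $x$ if $S^1,\dots,S^m$ and these same brackets already span. A point $p\in\partial\mathcal D$ is *regular* if the process started at $p$ almost surely leaves $\overline{\mathcal D}$ at once.

**Hypothesis (B).** Each point of $\partial\mathcal D$ is regular or satisfies the weak Hörmander condition.

If the weak Hörmander condition holds on $\partial\mathcal D$, then (B) puts no restriction on the shape of $\mathcal D$. The boundary may even have positive volume.

**Theorem 1.1.** *Assume (B). A QSD exists if and only if $\lambda_0<\infty$, and then there is one with rate $\lambda_0$. The following condition is sufficient:*

**(R)** *some nonempty open set $U$ with $\overline U\subset\mathcal D$ is accessible from every point of $\overline U$.*

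*If the weak Hörmander condition holds on $\mathcal D$, then (R) is also necessary.*

This contains [1, Theorem 1.5], which assumes that all boundary points are regular and that such a set $U$ is accessible from all of $\mathcal D$.

We say that **(E)** holds if there are a QSD $\mu$ with rate $\lambda_0$, a bounded function $h>0$ with $\mu(h)=1$, and $C,\alpha>0$ such that
$$\sup_{x\in\mathcal D}\|e^{\lambda_0t}P_t(x,\cdot)-h(x)\mu\|_{TV}\le Ce^{-\alpha t}\quad\text{for all }t\ge0.$$
Integrating against a probability $\rho$ and normalizing gives the estimate of [1]:
$$\|\mathbb P_\rho(X_t\in\cdot\mid\tau>t)-\mu\|_{TV}\le\frac{2C}{\rho(h)}e^{-\alpha t}. \tag{2}$$

**Theorem 1.2.** *Assume (B), irreducibility, and the weak Hörmander condition on $\mathcal D$. Then there is a unique QSD $\mu$. It has full support and a smooth density. There is a bounded continuous $h>0$, tending to $0$ at regular boundary points, with $P_th=e^{-\lambda_0t}h$.*

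**(i)** *If the Hörmander condition holds at one point of $\mathcal D$, then (E) holds.*

*Otherwise, every $P_t(x,\cdot)$ is singular with respect to $\mu$, and $\mathcal D$ carries a unique closed $1$-form $\omega$ with $\omega(S^0)=1$ and $\omega(S^j)=0$ for $j\ge1$. Its integrals over loops form a nonzero subgroup $\Gamma$ of $\mathbb R$, and there are two cases.*

**(ii)** *If $\Gamma$ is dense, then $\mathbb P_\rho(X_t\in\cdot\mid\tau>t)\to\mu$ weakly for every $\rho$.*

**(iii)** *If $\Gamma$ is discrete, then $\mathbb P_x(X_t\in\cdot\mid\tau>t)$ does not converge weakly, for any $x$.*

Thus the hypotheses (H1) (accessibility of the exterior) and (H2′) (non-characteristic exterior spheres) can be deleted from [1, Theorem 1.8]. Moreover, its sufficient condition for convergence in total variation is necessary. Since $\Gamma\neq\{0\}$ is impossible on a simply connected set, we obtain:

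**Corollary 1.3.** *Let $\mathcal D$ be simply connected. If (1) is irreducible and the weak Hörmander condition holds on $\overline{\mathcal D}$, then (E) holds.*

The next theorem needs neither brackets nor (B). Let $J_t$ be the derivative of $X_t$ with respect to $X_0$, and let
$$\mathcal C_t=\sum_{j=1}^m\int_0^tJ_s^{-1}S^j(X_s)\big(J_s^{-1}S^j(X_s)\big)^{\top}ds$$
be the reduced Malliavin matrix.

**Theorem 1.4.** *Assume only that (1) is irreducible. Then (E) holds if and only if*

**(M)** *there are $T,\varepsilon>0$ such that $\displaystyle\sup_{x\in\mathcal D}\mathbb P_x(\tau>T,\ \det\mathcal C_T<\varepsilon)<e^{-\lambda_0T}$.*

*In that case the QSD is unique.*

Corollary 3.5 gives a practical way to check (M). Our last result removes the factor $1/\rho(h)$ from (2).

**Hypothesis (N).** For each $p\in\partial\mathcal D$ there are $v\in\operatorname{span}\{S^1(p),\dots,S^m(p)\}$ and $\delta>0$ such that $x+sw\in\mathcal D$ whenever $x\in\mathcal D\cap B(p,\delta)$, $w\in B(v,\delta)$ and $0<s<\delta$.

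This describes a Lipschitz boundary crossed by the noise. It holds for a $C^1$ domain if, at each boundary point, some $S^j$ with $j\ge1$ is transverse to the boundary.

**Theorem 1.5.** *Hypothesis (N) implies (B). If (N) and (E) hold, there are $C,\alpha>0$ such that*
$$\sup_\rho\|\mathbb P_\rho(X_t\in\cdot\mid\tau>t)-\mu\|_{TV}\le Ce^{-\alpha t}.$$

**Example 1.6** ((B) cannot be dropped from Theorems 1.1 and 1.2). Take $X_t=xe^{B_t-t}$ in $]0,1[$. The equation is irreducible and elliptic in $\mathcal D$, and (B) fails only at $0$. From every point the process survives forever with positive probability. Hence $\lambda_0=0$, and any QSD would be invariant. This is impossible because $X_t\to0$.

**Example 1.7** (all cases of Theorem 1.2 occur). Embed $(\mathbb R/\mathbb Z)^2\times\,]0,1[$ in $\mathbb R^3$ as a thickened torus. Take $S^0=\partial_x$, $S^1=\kappa\partial_x+\partial_y$ and $S^2=\partial_z$. Then $\omega=dx-\kappa\,dy$ and $\Gamma=\mathbb Z+\kappa\mathbb Z$. Irrational $\kappa$ gives (ii), and rational $\kappa$ gives (iii). Brownian motion in a connected domain gives (i).

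**Example 1.8** (uniformity needs a boundary condition). Take planar Brownian motion in a row of disjoint discs $\Delta_k$ with summable radii, joined by thin corridors. Then (E) holds. From the center of $\Delta_k$, let $a_k$ be the probability of staying in $\Delta_k$ until time $k$. Choose the corridors so thin that $\Delta_k$ is left through one of them with probability at most $a_k/k$. The conditional law at time $k$ then gives mass at least $1-1/k$ to $\Delta_k$, while $\mu(\Delta_k)\to0$.

**Remark 1.9.** We obtain no rate in Theorem 1.2(ii). We also do not characterize uniqueness when the weak Hörmander condition fails somewhere in $\mathcal D$. Section 4 shows that both uniqueness and non-uniqueness then occur.

## 2 Killed processes

In this section $D$ is a locally compact separable metric space, and $(P_t)$ is the semigroup of a right-continuous Markov process on $D$ killed at a time $\tau$. The number $\lambda_0$ and property (E) are defined as above.

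### 2.1 Preliminary results

Operators act on the space $B(D)$ of bounded complex Borel functions, with the supremum norm. Kernels are nonnegative and bounded, so $\|A\|=\|A1\|$. We write $h\otimes\mu$ for $f\mapsto\mu(f)h$. Let
$$G=\int_0^\infty e^{-t}P_t\,dt,$$
and let $r$ be its spectral radius. From $P_tG=e^t\int_t^\infty e^{-s}P_s\,ds$ we get
$$\|P_tG-G\|\le2t. \tag{3}$$

**Lemma 2.1.** *We have $r=1/(1+\lambda_0)$. A probability $\mu$ is a QSD with rate $\lambda$ if and only if $\mu G=\mu/(1+\lambda)$.*

*Proof.* For $s>0$,
$$\sum_{k\ge0}s^kG^{k+1}1=\int_0^\infty e^{(s-1)t}P_t1\,dt.$$
If $s<1+\lambda_0$, the right side is bounded, so $r\le1/s$. If $s<1/r$, the left side is bounded. As $P_t1$ is nonincreasing in $t$, the functions $e^{(s-1)t}P_t1$ are then uniformly bounded, so $s\le1+\lambda_0$.

If $\mu G=\mu/(1+\lambda)$, then $v(t)=e^{-t}\mu P_tf$ satisfies $v(t)=(1+\lambda)\int_t^\infty v$. Hence $\mu P_tf=e^{-\lambda t}\mu(f)$. The converse follows by integration. ∎

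Call a kernel $A$ *uniformly integrable* if there is a finite measure $\ell$ such that $\sup_xA(x,Z)\to0$ as $\ell(Z)\to0$. The next two lemmas are classical.

**Lemma 2.2.** *If $A$ is uniformly integrable, then $AA'A$ is compact for every kernel $A'$.*

*Proof.* A bounded sequence $(f_k)$ has a subsequence converging weak\* in $L^\infty(\ell)$ to some $f$. Along it, $Af_k\to Af$ pointwise and boundedly. Hence $A'Af_k\to A'Af$ pointwise, boundedly, and so in $\ell$-measure. Uniform integrability gives $AA'Af_k\to AA'Af$ uniformly. ∎

An operator is *quasi-compact* if its essential spectral radius is strictly smaller than its spectral radius.

**Lemma 2.3.** *Let $A$ be a quasi-compact kernel with spectral radius $\varrho$. For some integer $p\ge1$, the norm limit $\Pi=\lim_{z\downarrow\varrho}(z-\varrho)^p(z-A)^{-1}$ is a nonzero kernel of finite rank, and $A\Pi=\Pi A=\varrho\Pi$.*

*Proof.* The spectral radius of a positive operator belongs to its spectrum [14, V.4]. By quasi-compactness it is a pole of the resolvent with finite rank spectral projection. Let $p$ be its order and $\Pi$ the leading Laurent coefficient. As a norm limit of kernels, $\Pi$ is a kernel. ∎

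### 2.2 Resolvent kernel and QSDs

**Theorem 2.4.** *Assume that $G(C_b(D))\subset C_b(D)$ and*
$$\inf_{K\text{ compact}}\|G\mathbf 1_{D\setminus K}\|=0. \tag{4}$$
*Then a QSD exists if and only if $\lambda_0<\infty$, and in that case there is one with rate $\lambda_0$.*

*Proof.* A QSD with rate $\lambda$ gives $\lambda_0\le\lambda$. Conversely, suppose $r>0$, and let $z_k\downarrow r$. Since $r$ is in the spectrum, there are points $x_k$ with $c_k=(z_k-G)^{-1}1(x_k)\to\infty$. The probabilities $\nu_k=c_k^{-1}(z_k-G)^{-1}(x_k,\cdot)$ satisfy
$$z_k\nu_k=\nu_kG+c_k^{-1}\delta_{x_k}.$$
By (4) they are tight. As $G$ preserves $C_b(D)$, any weak limit $\mu$ satisfies $\mu G=r\mu$. Apply Lemma 2.1. ∎

**Remark 2.5.** This contains the existence statement of [1, Theorem 2.9]. There, $G^D=\int_0^\infty P_t\,dt$ is bounded and maps $C_b(D)$ into $C_0(D)$. The property passes to $G$ by finitely many Neumann series, and Dini's theorem gives (4). The further assumption $G^D\phi\ge\theta\phi$, with $\phi>0$ and $\theta>0$, implies $\lambda_0<\infty$.

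### 2.3 Uniqueness and convergence criteria

In this subsection we assume that $G$ preserves the class of bounded nonnegative lower semicontinuous functions, and that $G(x,U)>0$ for all $x$ and all nonempty open $U$. Two consequences are immediate. Every QSD has full support. A bounded lower semicontinuous $g\ge0$ with $Gg=rg$ is either identically zero or everywhere positive.

**Theorem 2.6.** *If $G$ is quasi-compact, there is a unique QSD $\mu$, and its rate is $\lambda_0$. The spectral projection of $G$ at $r$ is $h\otimes\mu$, where $h>0$ is lower semicontinuous, $\mu(h)=1$ and $P_th=e^{-\lambda_0t}h$.*

*Proof.* Take $\Pi$ and $p$ from Lemma 2.3, and put $h=\Pi1$. This function is a uniform limit of lower semicontinuous functions, and $Gh=rh$. So $h>0$. Since $0\ne\Pi h=\lim_{z\downarrow r}(z-r)^{p-1}h$, we have $p=1$. Thus $\Pi$ is the spectral projection.

As $\Pi$ has finite rank, all its rows are dominated by one finite measure $\ell$. A bounded Borel $f\ge0$ is a limit in $L^1(\ell)$ of bounded continuous nonnegative functions. So $\Pi f$ is lower semicontinuous, and hence is zero or everywhere positive. The rows of $\Pi$ are therefore mutually equivalent. Let $\mu$ be a normalized row. Then $\mu G=r\mu$, $\mu\Pi=\mu$ and $\mu(h)=1$.

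For real $f$, put $g=\Pi f-\mu(f)h$, so that $g=\Pi g$ and $\mu(g)=0$. The functions $|g|\le\Pi|g|$ have the same $\mu$-integral, so $|\Pi g(x)|=\Pi|g|(x)$ for some $x$. Hence $g$ has constant sign $\mu$-a.e. It then vanishes $\mu$-a.e., and $g=\Pi g=0$. This proves $\Pi=h\otimes\mu$.

Since $P_t$ commutes with $\Pi$ and $\mu P_t=e^{-\lambda_0t}\mu$, we get $P_th=e^{-\lambda_0t}h$. Any QSD $\nu$ has $\nu(h)>0$, so its rate is $\lambda_0$. Then $\nu=\nu\Pi=\nu(h)\mu$, so $\nu=\mu$. ∎

**Lemma 2.7.** *Let $G$ be quasi-compact. Suppose $g\ne0$ and $P_tg=e^{(i\beta-\lambda_0)t}g$ for all $t$, with $\beta$ real. After multiplying $g$ by a constant, $\phi=g/h$ has modulus $1$ $\mu$-a.e., and whenever $|\phi(x)|=1$,*
$$\phi(X_t)=e^{i\beta t}\phi(x)\qquad\mathbb P_x\text{-a.s. on }\{\tau>t\}. \tag{5}$$

*Proof.* From $|g|\le e^{\lambda_0t}P_t|g|$ we get $r|g|\le G|g|$, and then $|g|\le\Pi|g|=\mu(|g|)h$. Normalize so that $\mu(|g|)=1$. Then $|g|\le h$, with equality $\mu$-a.e. If $|g(x)|=h(x)$, then $|P_tg(x)|=P_th(x)$. The equality case of the triangle inequality gives (5). ∎

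The following criterion is a variant of results in [19].

**Theorem 2.8.** *Suppose $P_T=A+A'$, where $A$ is a uniformly integrable kernel and $A'$ is a kernel with $\|A'\|<e^{-\lambda_0T}$. Then the QSD is unique and (E) holds.*

*Proof.* Expand $(A+A')^k$. By Lemma 2.2, the terms with at least two factors $A$ are compact. The others have total norm at most $\|A'\|^k+k\|A'\|^{k-1}$. So $P_T$, whose spectral radius is $e^{-\lambda_0T}$, is quasi-compact.

Write $B(D)=N\oplus N'$, where $N$ is the finite-dimensional spectral subspace of $P_T$ for the circle $|z|=e^{-\lambda_0T}$, and $N'$ is the complementary spectral subspace. Both are invariant under $G$ and all $P_t$. For some $C,\alpha>0$,
$$\|P_t|_{N'}\|\le Ce^{-(\lambda_0+\alpha)t}.$$
Hence $G|_{N'}$ has spectral radius less than $r$. So $G$ is quasi-compact, and Theorem 2.6 applies.

On $N$, $(P_t)$ is a measurable semigroup of invertible matrices. It therefore equals $(e^{tH})$, where the eigenvalues of $H$ have real part $-\lambda_0$. Let $i\beta-\lambda_0$ be one of them, and take $\phi$ from Lemma 2.7. By (5), the nonzero complex measures $\nu_k=\bar\phi^{\,k}\mu$ satisfy
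$$\nu_kP_t=e^{(ik\beta-\lambda_0)t}\nu_k.$$
They vanish on $N'$, so $ik\beta-\lambda_0$ is an eigenvalue of $H$ for every $k\ge0$. This forces $\beta=0$.

Thus $G|_N=(1-H)^{-1}$ has $r$ as its only eigenvalue, and $N=\mathbb Ch$ by Theorem 2.6. As $\mu=\nu_0$ vanishes on $N'$, (E) follows. ∎

## 3 Application to SDEs

We now take $D=\mathcal D$. Write $|Z|$ for Lebesgue measure and $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\mathcal D)$. Let $W\subset\mathbb R^n$ be the open set where the weak Hörmander condition holds.

### 3.1 Accessibility and regularity of the resolvent

We use three classical facts.

**(F1)** Equation (1) generates a flow of diffeomorphisms $x\mapsto X^x_t$. Almost surely, $(X^x,J^x,\mathcal C^x)$ depends continuously on $x$, locally uniformly in time [11]. So the probability of an open (closed) set of paths is lower (upper) semicontinuous in $x$. In particular, $P_t$ and $G$ preserve nonnegative lower semicontinuous functions.

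**(F2)** An open set of paths has positive probability if and only if it contains a controlled path with the given starting point [15]. This applies to $X$ and, by localization, to $(X,J,\mathcal C)$. In particular, an open set $U$ is accessible from $x$ if and only if $G(x,U)>0$.

**(F3)** On an open set $O\subset W$, every distribution solving $(a-L^*)u=0$ is smooth [9]. By the closed graph theorem, solutions that are measures of total mass at most $1$ have uniformly bounded densities on each compact subset of $O$.

Let $R_af(x)=\mathbb E_x\int_0^\infty e^{-at}f(X_t)\,dt$ be the resolvent without killing. Itô's formula gives $R_a(a-L)f=f$ for $f\in C_c^\infty(\mathbb R^n)$, and $G(1-L)f=f$ for $f\in C_c^\infty(\mathcal D)$.

**Lemma 3.1.** *Let $a>0$ and let $K\subset W$ be compact. Then $\sup_{x\in\overline{\mathcal D}}R_a(x,Z)\to0$ as $|Z|\to0$ with $Z\subset K$.*

*Proof.* Suppose instead that $x_k\to x$, $|Z_k|\to0$ and $R_a(x_k,Z_k)\ge c>0$. We have $(a-L^*)R_a(x_k,\cdot)=\delta_{x_k}$. By (F3), for each $\varepsilon>0$ these measures eventually have uniformly bounded densities on $K\setminus B(x,\varepsilon)$. Hence $x\in K$, and by (F1),
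$$c\le\limsup_kR_a(x_k,\overline B(x,\varepsilon))\le R_a(x,\overline B(x,\varepsilon)).$$
So $R_a(x,\{x\})>0$.

Since $x\in W$, the fields do not all vanish at $x$. Put $f_\varepsilon=\varepsilon^qg((\cdot-x)/\varepsilon)$ with $g\in C_c^\infty(\mathbb R^n)$. Take $q=2$ if $S^j(x)\ne0$ for some $j\ge1$, and $q=1$ otherwise. In the second case, the second order coefficients of $L$ are $O(\varepsilon^2)$ on the support of $f_\varepsilon$, and the drift at $x$ is $S^0(x)\ne0$.

In both cases $f_\varepsilon\to0$ uniformly, and $Lf_\varepsilon\to c'\mathbf 1_{\{x\}}$ pointwise and boundedly, with $c'\ne0$ for a suitable $g$. Passing to the limit in $R_a(a-L)f_\varepsilon(x)=f_\varepsilon(x)$ gives $R_a(x,\{x\})=0$, a contradiction. ∎

The next proof is a resolvent version of a standard argument for killed strong Feller processes [5].

**Lemma 3.2.** *For every $f\in B(\mathcal D)$, the function $Gf$ is continuous on $\mathcal D\cap W$.*

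*Proof.* Let $\|f\|\le1$ and $u=Gf$. Let $K\subset\mathcal D\cap W$ be compact, and let $K'$ be a compact neighborhood of $K$ in $\mathcal D\cap W$. By Lusin's theorem and Lemma 3.1, $R_a(u\mathbf 1_{K'})$ is a uniform limit on $\overline{\mathcal D}$ of continuous functions. By (3),
$$|\mathbb E_x(u\mathbf 1_{K'})(X_t)-u(x)|\le2t+2\,\mathbb P_x(X\text{ leaves }K'\text{ by time }t).$$
The right side tends to $0$ with $t$, uniformly in $x\in K$. So $aR_a(u\mathbf 1_{K'})\to u$ uniformly on $K$ as $a\to\infty$. ∎

**Lemma 3.3.** *Under (B), the assumptions of Theorem 2.4 hold. If moreover $\mathcal D\subset W$, then $G$ is uniformly integrable.*

*Proof.* Fix $\varepsilon>0$. The set $F=\{x\in\mathcal D:G1(x)\le\varepsilon\}$ is closed in $\mathcal D$. The strong Markov property at its entrance time gives $G\mathbf 1_F\le\varepsilon$.

If $p\in\partial\mathcal D$ is regular, then $G1(x)\to0$ as $x\to p$. Indeed, leaving $\overline{\mathcal D}$ before time $t$ is an open event of $\mathbb P_p$-probability $1$. By (B) and compactness of $\partial\mathcal D$, there is therefore a compact $K\subset W$ such that, for small $\delta$,
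$$Z_\delta:=\{x\in\mathcal D:d(x)<\delta\}\subset\operatorname{int}F\cup K.$$
Thus $G\mathbf 1_{Z_\delta}\le\varepsilon+R_1(\cdot,Z_\delta\cap K)$. Since $|Z_\delta|\to0$, Lemma 3.1 gives (4). When $\mathcal D\subset W$, (4) and Lemma 3.1 give uniform integrability with respect to Lebesgue measure.

Now let $f$ be continuous with $0\le f\le1$. The function $u=Gf$ is lower semicontinuous. Let $u^*$ be its upper semicontinuous envelope in $\mathcal D$. By Lemma 3.2 and the definition of $F$, we have $u^*\le u+\varepsilon$ on $Z_\delta$.

Fix $x\in\mathcal D$ and $T>0$, and put $\sigma=T\wedge\inf\{t:d(X^x_t)\le\delta/2\}$. This is a stopping time of the driving Brownian motion, so for every $y\in\mathcal D$,
$$u(y)=\mathbb E\Big(\int_0^{\sigma\wedge\tau^y}e^{-t}f(X^y_t)\,dt+e^{-\sigma}u(X^y_\sigma)\mathbf 1_{\sigma<\tau^y}\Big),$$
where $\tau^y$ is the exit time of $X^y$. The path $X^x([0,\sigma])$ is a compact subset of $\mathcal D$. Letting $y\to x$ and using (F1) and Fatou's lemma,
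$$u^*(x)\le\mathbb E\Big(\int_0^\sigma e^{-t}f(X^x_t)\,dt+e^{-\sigma}u^*(X^x_\sigma)\Big)\le u(x)+\varepsilon+e^{-T}.$$
Since $\varepsilon$ and $T$ are arbitrary, $u$ is continuous. ∎

### 3.2 Proof of Theorem 1.1

The first assertion follows from Lemma 3.3 and Theorem 2.4.

Under (R), $G\mathbf 1_U$ is lower semicontinuous and positive on $\overline U$. So $G\mathbf 1_U\ge c\mathbf 1_U$ for some $c>0$, and $r\ge c$. This argument does not use (B). In particular, *irreducibility always implies $\lambda_0<\infty$*.

Conversely, assume $\mathcal D\subset W$ and $r>0$. By Lemmas 3.3 and 2.2, $G^2$ is compact. Lemmas 2.3 and 3.2 give a nonzero continuous $h\ge0$ with $Gh=rh$.

Let $G'$ be the restriction of $G$ to the open set $D'=\{h>0\}$. It is uniformly integrable and $G'h=rh$, so its spectral radius is $r$. Lemma 2.3 gives a probability $\nu$ on $D'$ with $\nu G'=r\nu$. The Markov kernel $Qf=G'(hf)/(rh)$ on $D'$ leaves the finite measure $h\nu$ invariant, so it has an ergodic invariant probability $\pi$. By Lemma 3.2, $Q$ maps bounded functions to continuous ones.

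For $\pi$-a.e. $x$, the measure $Q(x,\cdot)$ is carried by $\operatorname{supp}\pi$. It is absolutely continuous, and by (F3) its density is continuous away from $x$. Hence $\operatorname{supp}\pi$ contains a closed ball $\overline U$.

The probability that the $Q$-chain visits $U$ infinitely often is a $Q$-invariant function of the starting point, so it is continuous. It equals $1$ $\pi$-a.e., hence everywhere on $\overline U$. By (F2), (R) holds. ∎

### 3.3 Proof of Theorem 1.4

The key to necessity is that total degeneracy of the Malliavin matrix produces an invariant foliation.

**Lemma 3.4.** *Assume irreducibility, and suppose that $\mathbb P_x(\tau>t,\det\mathcal C_t>0)=0$ for all $x\in\mathcal D$ and $t>0$. Then every $P_t(x,\cdot)$ is singular with respect to Lebesgue measure.*

*Proof.* **Step 1: a distribution of constant rank.** For a control $u$ on $[0,t]$, let $\varphi^u_s$ be its flow and put $\varphi^u=\varphi^u_t$. Call $u$ *admissible at $x$* if the path from $x$ stays in $\mathcal D$. This is an open condition on $x$. Put
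$$Y^u_{j,s}=(D\varphi^u_s)^{-1}\,S^j\circ\varphi^u_s,\qquad F_u(x)=\operatorname{span}\{Y^u_{j,s}(x):1\le j\le m,\ 0\le s\le t\}.$$
The space $F_u(x)$ is the range of the controlled version of $\mathcal C_t$. By (F2), the maximum $k$ of $\dim F_u(x)$ over admissible pairs $(u,x)$ is less than $n$. For the concatenation $uv$ of two controls,
$$F_{uv}(x)=F_u(x)+D\varphi^u(x)^{-1}F_v(\varphi^u(x)). \tag{6}$$

Let $F(x)$ be the sum of the spaces $F_u(x)$ over all $u$ admissible at $x$. Its dimension is lower semicontinuous in $x$. Choose a control $u_0$ and a nonempty open set $O$ on which $u_0$ is admissible and $\dim F_{u_0}=k$. Fix $x_0\in O$.

If $u=u_0v$ is admissible at $x_0$, then $\dim F_u(x_0)=k$. By (6) and maximality of $k$,
$$D\varphi^u(x_0)^{-1}F(\varphi^u(x_0))\subset F_u(x_0).$$
The points $\varphi^u(x_0)$ are dense by irreducibility, so $\dim F\le k$ on $\mathcal D$. Since $O$ is accessible from every point, (6) also gives $\dim F\ge k$. Thus $F$ is a smooth distribution of rank $k$, locally spanned by fields $Y^u_{j,s}$ with $u$ admissible.

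**Step 2: integrability.** By (6) and equality of dimensions, $\varphi^u$ preserves $F$ wherever $u$ is admissible. Differentiating along constant controls shows that $[S^j,Y]$ is a section of $F$ for every section $Y$ of $F$ and every $0\le j\le m$. Pulling back by $\varphi^u_s$ gives the same property for $[Y^u_{j,s},Y]$. So $F$ is involutive.

By Frobenius' theorem, $\mathcal D$ is covered by countably many cubical charts with coordinates $(y,z)\in\mathbb R^k\times\mathbb R^{n-k}$ in which $F=\ker dz$. In such a chart, $S^jz=0$ for $j\ge1$. Also $S^0z=b(z)$ depends only on $z$, because $[S^0,\partial_{y_i}]\in F$. By Itô's formula, $z(X_t)$ solves the deterministic equation $\dot z=b(z)$ while $X$ stays in the chart.

**Step 3: singularity.** A path staying in $\mathcal D$ on $[0,t]$ can be cut, at rational multiples of $t$, into finitely many pieces each lying in one chart. There are countably many choices of cutting times and charts. A plaque $\{z=\text{const}\}$ of one chart meets only countably many plaques of another. By induction on the number of pieces, on $\{\tau>t\}$ the point $X_t$ lies almost surely in a deterministic countable union of plaques. This union is Lebesgue-null because $k<n$. ∎

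**(M) implies (E).** Put
$$Af(x)=\mathbb E_x(f(X_T);\ \tau>T,\ \det\mathcal C_T\ge\varepsilon).$$
Then $\|P_T-A\|<e^{-\lambda_0T}$. By Theorem 2.8, it suffices to show that $A$ is uniformly integrable.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $]-\infty,\varepsilon/2]$ and to $1$ on $[\varepsilon,\infty[$. Then $A(x,\cdot)\le m_x$, where $m_x(f)=\mathbb E_x(f(X_T)\chi(\det\mathcal C_T))$. The Malliavin matrix of $X_T$ is $\gamma=J_T\mathcal C_TJ_T^\top$. All Malliavin–Sobolev norms of $X_T$, $J_T^{\pm1}$ and $\mathcal C_T$ are bounded uniformly in $x\in\overline{\mathcal D}$ [13, Chapter 2]. The same is then true of $\chi(\det\mathcal C_T)\gamma^{-1}$.

Write $\mathbf D$ for the Malliavin derivative and $\mathbf D^*$ for its adjoint. For $f\in C_c^\infty(\mathbb R^n)$, integration by parts gives
$$|m_x(\partial_if)|=\Big|\mathbb E_x\Big(f(X_T)\,\mathbf D^*\Big(\chi(\det\mathcal C_T)\sum_l(\gamma^{-1})_{il}\mathbf DX^l_T\Big)\Big)\Big|\le C\|f\|.$$
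So the measures $m_x$ have densities bounded in $BV(\mathbb R^n)$, hence in $L^{n/(n-1)}$. This proves uniform integrability.

**(E) implies (M).** Put $\bar P_t=e^{\lambda_0t}P_t$. If $|Z|=0$, then $\int_{\mathcal D}P_t(x,Z)\,dx=0$, because the flow consists of diffeomorphisms. By (E), $\mu(Z)=0$. So $\mu$ is absolutely continuous, and $P_t(x,\cdot)$ cannot be singular for large $t$.

By Lemma 3.4, (F1) and the full support of $\mu$, there are $t_0,\eta>0$ such that $\mathbb P_\mu(\tau>t_0,\det\mathcal C_{t_0}>\eta)>0$. Define
$$Hf(x)=e^{\lambda_0t_0}\,\mathbb E_x(f(X_{t_0});\ \tau>t_0,\ \det\mathcal C_{t_0}\le\eta).$$
Since $h>0$, we have $\mu(Hh)<\mu(h)=1$. Choose $k$ with $\|((Hh)\otimes\mu)^k\|<1$. By (E), $H\bar P_s\to(Hh)\otimes\mu$ in norm. So $\|(H\bar P_s)^k\|<1$ for some $s$.

Put $t_i'=i(t_0+s)$ and $T=t_k'$. Let $\mathcal C^{(i)}$ be the matrix $\mathcal C_{t_0}$ of the process restarted at time $t_i'$. By the Markov property,
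$$\sup_x\mathbb P_x(\tau>T,\ \det\mathcal C^{(i)}\le\eta\text{ for all }0\le i<k)<e^{-\lambda_0T}.$$
Moreover, $\mathcal C_T\ge J_{t_i'}^{-1}\mathcal C^{(i)}(J_{t_i'}^{-1})^\top$ as quadratic forms. If $\det\mathcal C^{(i)}>\eta$ and $\det\mathcal C_T<\varepsilon$, then $(\det J_{t_i'})^2>\eta/\varepsilon$. The probability of this last event tends to $0$ with $\varepsilon$, uniformly in $x$. Hence (M) holds. ∎

**Corollary 3.5.** *Assume irreducibility. If the Hörmander condition holds on a compact set $K\subset\overline{\mathcal D}$ and $\lambda(\mathcal D\setminus K)>\lambda_0$, then (E) holds.*

*Proof.* Choose $T>1$ with $\sup_x\mathbb P_x(\tau^{out}_{\mathcal D\setminus K}>T-1)<e^{-\lambda_0T}$, and put
$$q_\varepsilon(x)=\mathbb P_x(X\text{ hits }K\text{ by time }T-1,\ \det\mathcal C_T\le\varepsilon).$$
From a point satisfying the Hörmander condition, $\mathcal C_1$ is almost surely invertible [13, Section 2.3]. The strong Markov property gives $q_0=0$. The functions $q_\varepsilon$ are upper semicontinuous by (F1) and decrease to $q_0$. By Dini's theorem they converge uniformly on $\overline{\mathcal D}$. This proves (M). ∎

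### 3.4 Proof of Theorem 1.2

We have $r>0$ by irreducibility, and $G^2$ is compact by Lemmas 3.3 and 2.2. Theorem 2.6 gives $\mu$ and $h$. Since $L^*\mu=-\lambda_0\mu$, the density of $\mu$ is smooth by (F3). The function $h=Gh/r$ is continuous by Lemma 3.2. It tends to $0$ at regular points because $G1$ does.

**Case (i).** Let $K\subset\mathcal D$ be a closed ball on which the Hörmander condition holds. The open set $\mathcal D\setminus K$ satisfies (B), and $\lambda(\mathcal D\setminus K)\ge\lambda_0$.

Suppose equality holds. Theorem 1.1 then gives a QSD $\nu$ for $\mathcal D\setminus K$ with rate $\lambda_0$, so $\nu P_t\ge e^{-\lambda_0t}\nu$. Both sides give the same integral to $h>0$, so they are equal. Thus $\nu$ is a QSD for $\mathcal D$ without full support, which is impossible. Hence $\lambda(\mathcal D\setminus K)>\lambda_0$, and Corollary 3.5 applies.

**The form $\omega$.** Suppose now that the Hörmander condition fails at every point of $\mathcal D$. Then $S^1,\dots,S^m$ and the brackets span, at each point, a hyperplane not containing $S^0$. Let $\omega$ be the smooth $1$-form vanishing on this hyperplane with $\omega(S^0)=1$.

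If $Y$ and $Y'$ are among the fields $S^j$ and their brackets, then $\omega(Y)$ and $\omega(Y')$ are constant and $\omega([Y,Y'])=0$. So $d\omega(Y,Y')=0$, and $\omega$ is closed. Conversely, a closed form with the prescribed values vanishes on all brackets, which gives uniqueness.

The set $\mathcal D$ is connected by irreducibility, and $\Gamma$ is countable. Integrating $\omega$ from a base point defines $\theta:\mathcal D\to\mathbb R/\Gamma$. Itô's formula, applied to local primitives of $\omega$, gives
$$\theta(X_t)=\theta(X_0)+t\qquad\text{for }t<\tau. \tag{7}$$
The level sets of $\theta$ are countable unions of hypersurfaces. So $P_t(x,\cdot)$ is singular with respect to $\mu$. If $\Gamma=\{0\}$, the nonempty open set $\{\theta<\theta(x)\}$ is not accessible from $x$. Hence $\Gamma\ne\{0\}$.

**Case (iii).** If $\Gamma=T\mathbb Z$, the function $e^{2\pi i\theta/T}$ is bounded and continuous. By (7), its conditional expectation at time $t$ is $e^{2\pi i(\theta(x)+t)/T}$, which has no limit.

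**Case (ii).** We first show that $\bar P_t=e^{\lambda_0t}P_t$ is bounded. By (4), and since $h$ is bounded below on compact sets, $G1\le\varepsilon+C_\varepsilon h$ for every $\varepsilon>0$. As $(1-e^{-1})P_11\le G1$, we get $\bar P_11\le\frac12+Ch$. Iterating, $\bar P_k1\le1+2Ch$ for all $k$.

Next, put
$$M_s=\frac1{1-e^{-s}}\int_0^se^{-t}P_t\,dt=\frac{G(I-e^{-s}P_s)}{1-e^{-s}}.$$
The operators $M_sG$ are compact, and they converge in norm to $G$ as $s\to0$ by (3). So $G$ is compact. Let $\mathcal E\subset C_b(\mathcal D)$ be the closure of its range. On $\mathcal E$, the semigroup $(\bar P_t)$ is bounded and strongly continuous. Its orbits are relatively compact because $\bar P_tG=G\bar P_t$.

By the Jacobs–de Leeuw–Glicksberg theorem [6, Section V.2], $\mathcal E$ is the direct sum of $\{f:\|\bar P_tf\|\to0\}$ and of the closed span of the functions $g$ satisfying $\bar P_tg=e^{i\beta t}g$ for some real $\beta$.

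Take such a $g\ne0$. The function $\phi$ of Lemma 2.7 is continuous, so $|\phi|=1$ everywhere. By (F2), identity (5) holds along every controlled path in $\mathcal D$. On a ball in $\mathcal D$ where $\omega=d\vartheta$, the function $\phi e^{-i\beta\vartheta}$ is therefore constant along the integral curves of $S^0,S^0+S^1,\dots,S^0+S^m$. These fields are bracket generating. By the Chow–Rashevskii theorem, any two points of the ball are joined inside it by arcs of such curves, run in either direction. So $\phi e^{-i\beta\vartheta}$ is constant on the ball.

Following a loop, we find $\beta\Gamma\subset2\pi\mathbb Z$. As $\Gamma$ is dense, $\beta=0$, and $g\in\mathbb Ch$. Since $\mu\bar P_t=\mu$, it follows that $\bar P_tf\to\mu(f)h$ uniformly for all $f\in\mathcal E$.

The space $\mathcal E$ contains $C_c^\infty(\mathcal D)$ and the functions $M_s1$. From $P_s1\le M_s1\le1$ we get
$$\bar P_tM_s1\le\bar P_t1\le e^{\lambda_0s}\bar P_{t-s}M_s1.$$
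Letting $t\to\infty$ and then $s\to0$ gives $\bar P_t1\to h$ uniformly. So $\rho\bar P_t\to\rho(h)\mu$ vaguely, with convergence of total masses. The convergence is therefore weak, and normalizing proves (ii). ∎

### 3.5 Proof of Theorem 1.5

If $x_k\to p$ and $\varepsilon_k\to0$, then
$$\Big(\frac{X^{x_k}_{\varepsilon_k^2s}-x_k}{\varepsilon_k}\Big)_{0\le s\le1}\longrightarrow\Big(\sum_jS^j(p)B^j_s\Big)_{0\le s\le1}\quad\text{in law}. \tag{8}$$
Under (N), the open cone $\{p-sw:w\in B(v,\delta),\ s>0\text{ small}\}$ misses $\mathcal D$, and hence misses $\overline{\mathcal D}$. By (8) and Blumenthal's zero-one law, $p$ is regular. So (B) holds.

**Step 1: moving away from the boundary.** We claim that there are $c\in\,]0,1[$ and $\delta_0>0$ such that, for $x\in\mathcal D$ with $d(x)\le\varepsilon\le\delta_0$,
$$\mathbb P_x\big(d(X_{\varepsilon^2s})>d(x)+3\varepsilon s-\varepsilon/2\ \text{ for all }s\in[0,1]\big)\ge c. \tag{9}$$
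Otherwise, the probability tends to $0$ along sequences $x_k\to p\in\partial\mathcal D$ and $\varepsilon_k\to0$. Applying (N) to the points of $B(x_k,d(x_k))$ gives $d(x_k+sv)\ge d(x_k)+s\delta$ for large $k$ and $s<\delta$. So the event in (9) occurs whenever the rescaled path in (8) stays at distance less than $1/2$ from $s\mapsto3sv/\delta$. The limit process does so with positive probability, a contradiction.

**Step 2: a lower bound on $h$.** By (E), $h$ is the uniform limit of $\bar P_t1$. So it is lower semicontinuous and $\bar P_th=h$. Decrease $\delta_0$ so that $\{d\ge\delta_0\}$ is nonempty. Put $\delta_k=2^{-k}\delta_0$ and $m_k=\inf\{h(x):d(x)\ge\delta_k\}>0$.

If $\delta_{k+1}\le d(x)<\delta_k$, then (9) with $\varepsilon=d(x)$ gives $h(x)\ge P_{\varepsilon^2}h(x)\ge cm_k$. Hence $m_k\ge c^km_0$.

**Step 3: comparison of $h$ with the survival probability.** Let $\sigma_k=\inf\{t:d(X_t)\ge\delta_k\}$. By (9) with $\varepsilon=\delta_k$ and the Markov property,
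$$\mathbb P_x(\sigma_k\wedge\tau>\delta_k)\le(1-c)^{\lfloor1/\delta_k\rfloor}.$$
Put $T_k=\sum_{i<k}\delta_i$ and $b_k=\sup\{P_{T_k}1(x)/h(x):d(x)\ge\delta_k\}$, so $b_0\le1/m_0$. Since $P_th\le h$, the strong Markov property gives
$$P_{T_{k+1}}1(x)\le(1-c)^{\lfloor1/\delta_k\rfloor}+b_k\,\mathbb E_x\big(h(X_{\sigma_k});\sigma_k\le\delta_k,\ \sigma_k<\tau\big)\le(1-c)^{\lfloor1/\delta_k\rfloor}+b_kh(x).$$
Thus
$$b_{k+1}\le b_k+(1-c)^{\lfloor1/\delta_k\rfloor}c^{-k-1}/m_0.$$
The increments are summable, so $b=\sup_kb_k<\infty$. With $T=2\delta_0$, we obtain $P_T1\le bh$ on $\mathcal D$.

For every $\rho$, the probability $\rho'=\rho P_T/\rho P_T1$ therefore satisfies $\rho'(h)\ge e^{-\lambda_0T}/b$. Applying (2) to $\rho'$ completes the proof. ∎

## 4 Beyond hypoellipticity

Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\{\chi>0\}=\,]1,\infty[$. On $\mathcal D=\,]-1,1[\,\times\,]0,2[$, consider
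$$dX_t=aX_t\,dt+\chi(Y_t)\,dB^1_t,\qquad dY_t=dB^2_t,\qquad a\ne0.$$
The equation is irreducible: large controls move $y$ quickly to $3/2$, then move $x$, then move $y$ to its target. It is elliptic where $y>1$. In $\overline{\mathcal D}$, the weak Hörmander condition fails exactly on the segment $\{0\}\times[0,1]$. The point $(0,0)$ is regular, so (B) holds.

**Proposition 4.1.** *For $a=-5$, (E) holds and the QSD is unique. For $a=5$, there are at least two QSDs.*

*Proof.* Let $a=-5$. The function $\psi=\cos(\pi x/2)\sin(\pi y/2)$ vanishes on $\partial\mathcal D$ and satisfies $L\psi\ge-\frac{\pi^2}4\psi$ in $\mathcal D$. So $\lambda_0\le\pi^2/4$. For $K=[-1,1]\times[6/5,2]$, looking only at $Y$ gives
$$\lambda(\mathcal D\setminus K)\ge\frac{\pi^2}{2(6/5)^2}>\frac{\pi^2}4.$$
Corollary 3.5 gives (E), and Theorem 1.4 gives uniqueness. Denote the semigroup, eigenfunction and rate of this case by $\hat P_t$, $\hat h$ and $\hat\lambda_0$.

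Let $a=5$. Started at $(0,1/2)$, the process survives as long as $Y$ stays in $]0,1[$. So $\lambda_0\le\pi^2/2<5$, and Theorem 1.1 gives a QSD with rate less than $5$.

The flow at time $t$ has Jacobian determinant $e^{5t}$. Its time reversal is the flow of the equation with $a=-5$, driven by the reversed Brownian motion [11]. The event that a path stays in $\mathcal D$ is unchanged by reversal. A change of variables gives
$$\int_{\mathcal D}\hat h\,P_tf=e^{-5t}\int_{\mathcal D}f\,\hat P_t\hat h=e^{-(5+\hat\lambda_0)t}\int_{\mathcal D}\hat hf.$$
After normalization, $\hat h\,dx\,dy$ is thus a second QSD, with rate at least $5$. ∎

So the weak Hörmander condition in Theorem 1.2 cannot be dropped even on a single segment. The two equations have the same brackets up to sign, and it is condition (M) that separates them.
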